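\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{tikz}
\usepackage[font={small,it}]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\rs}{\mathcal{R}}
\newcommand{\eps}{\epsilon}

\title{A Simpler PTAS for the Maximum Exposure Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ points and $n$ translates of an axis-aligned rectangle in the plane, the
\emph{max-exposure problem} asks for $k$ rectangles whose deletion uncovers as many points as
possible. Kumar, Sintos and Suri gave an approximation scheme with running time
$k(mn)^{O(1/\eps^2)}$. It exposes a $1-\eps$ fraction of the optimum with $k$ deletions, or the
full optimum with $(1+\eps)k$ deletions. We give a short, self-contained proof of both guarantees.
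The whole algorithm is one recurrence, and its analysis rests on two elementary lemmas about unit
squares. The same proof improves the running time to $k(mn)^{O(1/\eps)}$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $m$ points and $\rs$ a family of $n$ regions in the plane, called
\emph{ranges}. Deleting a subfamily of $\rs$ \emph{exposes} the points of $P$ that lie in none of
the remaining ranges. In the \emph{max-exposure} problem we are given a budget $k \geq 1$, and we
seek $k$ ranges whose deletion exposes the most points. We write $m^*$ for this optimum. If the
ranges are the areas watched by sensors, for example, then $m^*$ measures the worst damage that
$k$ failures can cause.

Kumar, Sintos and Suri~\cite{KSS} introduced the problem. They showed that it is conditionally
hard to approximate when the ranges are translates of two rectangles. Their main algorithmic
result is a polynomial-time approximation scheme (PTAS) for translates of one
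rectangle~\cite[Section~4]{KSS}. We give a simpler proof of that result. For such ranges and any
$0<\eps\leq 1$, we show the following.

\begin{itemize}
\item At least $m^*$ points can be exposed by deleting at most $(1+\eps)k$ ranges, in
$k(mn)^{O(1/\eps)}$ time (Theorem~\ref{thm:budget}).
\item At least $(1-\eps)m^*$ points can be exposed by deleting at most $k$ ranges, in the same
time (Theorem~\ref{thm:points}).
\end{itemize}
In~\cite{KSS} both statements are proved with the exponent $O(1/\eps^2)$.

The difficulty is to sweep over the points without paying twice for a deleted range, while
remembering only a little about the past. The proof in~\cite{KSS} divides the ranges meeting a
unit cell into two types, designs a dynamic program for each type, and combines the two. It then
flattens an $h\times h$ block of cells into a column, which cuts every range in two, and shows that
the halves are charged only once. A further dynamic program divides the budget among the blocks,
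and this is repeated for $h^2$ shifts of the grid.

We avoid these steps by \emph{paying early}. When the sweep exposes a point $p$, it buys all ranges
that meet some vertical segment through $p$, including ranges that do not contain $p$. With the
right segments, the points that use a given range are consecutive within each unit-height row
(Lemma~\ref{lem:interval}). The rows can then be interleaved so that remembering the last segment
in each row suffices to pay for every range once (Lemma~\ref{lem:peel}). A single recurrence
searches over the segments and the interleavings, and shifting is needed only in its analysis.

\subparagraph{Related Work}
The closest work is~\cite{KSS}, from which we take the anchoring of ranges to horizontal lines.
Our recurrence resembles their ``DP-template-0'', which pays at each exposed point for the new
ranges containing it. As they observe, that template handles only one of their two types of ranges.

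Sweeps that pay for an object when it enters the current state are familiar from weighted
geometric covering; see Amb\"uhl, Erlebach, Mihal\'ak and Nunkesser~\cite{AEMN}. The idea of
sweeping adjacent strips at different speeds to avoid double counting is due to Erlebach and
Mihal\'ak~\cite{EM} for unit disks, and to Erlebach and van Leeuwen~\cite{EvL} for weighted set
cover with unit squares. Chan and Hu~\cite{CH} replaced such sweeps by a ``mod-one''
transformation of an $h\times h$ block, and the flattening in~\cite{KSS} is a transformation of the
same kind. Ran and Zhang~\cite{RZ} use synchronized sweep lines in a block for the related
min-union problem. The shifting argument is that of Hochbaum and Maass~\cite{HM}. What we add is
the choice of ranges to buy at each point, and the short proof that this choice admits an order
with no double counting. Our proofs do not rely on any of the cited results.

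Section~\ref{sec:ptas} contains the algorithm and its complete analysis.
Section~\ref{sec:extensions} records two immediate consequences.

\section{A PTAS for Unit Square Ranges}
\label{sec:ptas}

After scaling the axes, the ranges are closed unit squares. We order the points from left to right
and the squares from bottom to top, breaking ties in an arbitrary but fixed way. Words such as
``rightmost'' and ``highest'' refer to these orders, so no general position assumption is needed.

For an integer $i$, let $\ell_i$ be the line $y=i$, and let \emph{row} $i$ be the region
$i\leq y<i+1$. Every square meets exactly two rows. These rows are adjacent, and the square is
\emph{anchored} to the line between them. A square \emph{spans} a point $p$ if it meets the
vertical line through $p$. A point $p\in P$ in row $i$ has two \emph{stacks}:
\begin{itemize}
\item the squares anchored to $\ell_i$ that span $p$, listed from highest to lowest;
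\item the squares anchored to $\ell_{i+1}$ that span $p$, listed from lowest to highest.
\end{itemize}
Thus each stack begins with the square that reaches deepest into the row. Every square containing
$p$ is in one of the stacks, and such squares form a prefix of each stack.

A \emph{label} of $p$ is a union of two prefixes, one from each stack and possibly empty, that
includes all squares containing $p$. One may picture it as the set of squares meeting a vertical
segment through $p$ (Figure~\ref{fig:label}). Each point has at most $(n+1)^2$ labels.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=3]
\begin{scope}
\clip (-1.2,-0.2) rectangle (1.3,1.2);
\draw[fill=gray!25] (-0.55,-0.78) rectangle (0.45,0.22);
\draw[fill=gray!25] (-0.4,0.82) rectangle (0.6,1.82);
\draw[dashed] (-0.8,-0.33) rectangle (0.2,0.67);
\draw[dashed] (-0.3,-0.63) rectangle (0.7,0.37);
\draw[dashed] (-0.1,-0.89) rectangle (0.9,0.11);
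\end{scope}
\draw (-1.2,0) -- (1.3,0) node[right] {$\ell_i$};
\draw (-1.2,1) -- (1.3,1) node[right] {$\ell_{i+1}$};
\draw[very thick] (0,0.235) -- (0,0.805);
\fill (0,0.52) circle (0.022) node[left] {$p$};
\node[left] at (-0.8,0.6) {$A$};
\node[right] at (0.7,0.33) {$B$};
\node at (-0.45,0.12) {$C$};
\node[right] at (0.9,0.09) {$D$};
\node at (0.48,0.91) {$E$};
\end{tikzpicture}
\caption{The stacks of $p$ are $(A,B,C,D)$ and $(E)$. If the optimal solution deletes the dashed
squares and keeps the shaded ones, then the label $L^*(p)$ of Section~\ref{sec:strip} is $\{A,B\}$.}
\label{fig:label}
\end{figure}

\subsection{The Dynamic Program}

Fix an integer $h\geq 1$. A \emph{sweep} is a sequence of distinct points of $P$, each carrying
one of its labels, such that
\begin{enumerate}
\item[(S1)] the points in any one row appear from left to right, and
\item[(S2)] no point lies $h$ or more rows below an earlier point.
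\end{enumerate}
Let $t$ be the highest row visited by a sweep. Its \emph{front} $F$ consists of the last labeled
point in each visited row among $t-h+1,\dots,t$. The empty sweep has an empty front. Write $U(F)$
for the union of the labels in $F$. Appending a point with label $L$ \emph{costs}
$|L\setminus U(F)|$, and the cost of a sweep is the total cost of appending its points one by one.

The front determines how a sweep can continue. A labeled point $(p,L)$ may be appended exactly when
$F$ is empty, or $p$ lies in a row higher than row $t-h$ and to the right of the point of $F$ in
its own row, if there is one. The new front $F'$ is obtained by adding $(p,L)$, and dropping the old
point in the row of $p$ and all points $h$ or more rows below $p$. Hence the largest number
$S(F,k')$ of points that can be appended at total cost at most $k'$ satisfies
\begin{equation}
\label{eq:dp}
S(F,\,k') ~=~ \max_{(p,L)}~ \Bigl(1+S\bigl(F',~ k'-|L\setminus U(F)|\bigr)\Bigr).
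\end{equation}
The maximum is over the labeled points that may be appended at cost at most $k'$, and it is $0$ if
there are none.

\begin{algorithm}[h]
\caption{Longest-Sweep$(h,K)$}
\begin{enumerate}
\item Evaluate $S(\emptyset,K)$ by~\eqref{eq:dp} with memoization, and trace back a sweep that
attains it.
\item Delete every square that occurs in a label of this sweep.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{lem:dp}
For an integer $K\geq 1$, algorithm \emph{Longest-Sweep}$(h,K)$ runs in $K(mn)^{O(h)}$ time and
deletes at most $K$ squares. If some sweep of cost at most $K$ has $s$ points, then the algorithm
exposes at least $s$ points.
\end{lemma}

\begin{proof}
There are at most $M=m(n+1)^2$ labeled points, and so at most $(M+1)^h$ fronts. The recursion
terminates because a sweep has at most $m$ points. It has at most $(K+1)(M+1)^h$ subproblems, each
with at most $M$ choices, and it finds a longest sweep of cost at most $K$. A square is paid for
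when it first occurs in a label, so at most $K$ squares are deleted. A label of $p$ includes all
squares containing $p$, so every point of the sweep is exposed.
\end{proof}

It remains to show that a long and cheap sweep exists.

\subsection{Exact Solution in a Strip}
\label{sec:strip}

Fix an optimal family $\rs^*$ of at most $k$ deleted squares, and let $P^*$ be the set of $m^*$
points that it exposes. For $p\in P^*$, take from each stack of $p$ the \emph{longest prefix
contained in $\rs^*$}, and let $L^*(p)\subseteq\rs^*$ be the union of the two. This is a label of
$p$, since the squares containing $p$ come first in their stacks and all belong to $\rs^*$.

\begin{lemma}
\label{lem:interval}
If $p,q,r\in P^*$ lie in one row, in this order from left to right, then
$L^*(p)\cap L^*(r)\subseteq L^*(q)$.
\end{lemma}

\begin{proof}
Let $R\in L^*(p)\cap L^*(r)$. Then $R\in\rs^*$, the square $R$ spans $q$, and the $x$-coordinates
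of $p$ and $r$ differ by at most $1$. Consider a square that precedes $R$ in a stack of $q$. It
spans $q$ and has width $1$, so it also spans $p$ or $r$. It then precedes $R$ in a stack of that
point, and therefore belongs to $\rs^*$. Hence $R\in L^*(q)$.
\end{proof}

For $X\subseteq P^*$, let $L^*(X)=\bigcup_{p\in X}L^*(p)$, and let $\partial X$ consist of the
rightmost point of $X$ in each row that meets $X$. We abbreviate $X\setminus\{p\}$ to $X-p$. The
next lemma finds a point that can be visited last without paying for any square again.

\begin{lemma}
\label{lem:peel}
Every nonempty $X\subseteq P^*$ has a point $p\in\partial X$ such that
\[
L^*(p)\cap L^*(X-p) ~\subseteq~ L^*\bigl(\partial(X-p)\bigr).
\]
\end{lemma}

\begin{proof}
Suppose not. For each row $i$ that meets $X$, let $p_i$ be the point of $\partial X$ in that row.
By assumption, there are a point $q_i\in X-p_i$ and a square $R_i\in L^*(p_i)\cap L^*(q_i)$ with
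$R_i\notin L^*(\partial(X-p_i))$. It follows that
\begin{enumerate}
\item[(a)] $R_i\notin L^*(p_j)$ for all $j\neq i$, because $p_j\in\partial(X-p_i)$;
\item[(b)] $R_i\notin L^*(q)$ for all $q\in X-p_i$ in row $i$, because otherwise
Lemma~\ref{lem:interval} would put $R_i$ in the label of the rightmost such point.
\end{enumerate}
By~(b), $q_i$ is not in row $i$. It is in an adjacent row, since $R_i$ meets the rows of both $p_i$
and $q_i$. Draw an arrow from row $i$ to the row of $q_i$. The arrow from the highest row meeting
$X$ goes down. Take the lowest row whose arrow goes down; the arrow from the row just below it must
go up. So there are two adjacent rows with arrows to each other.

Call these rows $i$ and $j$. Both $R_i$ and $R_j$ are anchored to the line between them. Let $x_i$
and $x_j$ be the $x$-coordinates of the left sides of these squares, and assume by symmetry that
$x_j\leq x_i$. The points $q_i$ and $p_j$ lie in row $j$, and their $x$-coordinates satisfy
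\[
x_j ~\leq~ x_i ~\leq~ x(q_i) ~\leq~ x(p_j) ~\leq~ x_j+1 ~\leq~ x_i+1 .
\]
Thus both squares span both points, and they occur in the same order in a stack of $q_i$ and a
stack of $p_j$. They are distinct by~(a). If $R_i$ comes first, then $R_j\in L^*(p_j)$ implies
$R_i\in L^*(p_j)$, contrary to~(a). If $R_j$ comes first, then $R_i\in L^*(q_i)$ implies
$R_j\in L^*(q_i)$. Now~(b) for row $j$ forces $q_i=p_j$, again contrary to~(a).
\end{proof}

\begin{lemma}
\label{lem:strip}
If $X\subseteq P^*$ lies within $h$ consecutive rows, then the points of $X$, with their labels
$L^*$, can be arranged into a sweep of cost $|L^*(X)|$.
\end{lemma}

\begin{proof}
We use induction on $|X|$, the empty set being trivial. Take $p$ from Lemma~\ref{lem:peel}, and
append it to the sweep of $X-p$. Condition~(S1) holds because $p\in\partial X$. Since $X$ lies
within $h$ consecutive rows, (S2) holds as well, and the points of the front before this step are
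exactly $\partial(X-p)$. By the choice of $p$, the step costs $|L^*(p)\setminus L^*(X-p)|$. The
total cost is therefore $|L^*(X)|$.
\end{proof}

In particular, if all of $P$ lies within $h$ consecutive rows, then $P^*$ has a sweep of cost at
most $k$, and Longest-Sweep$(h,k)$ is exact. The width of the input plays no role.

\subsection{A $(1+\eps)$-Approximation Algorithm}

We now let $P$ be arbitrary and set $h=\lceil 1/\eps\rceil$, where $0<\eps\leq 1$. For a shift
$a\in\{0,\dots,h-1\}$, the \emph{boundary lines} $\ell_i$ with $i\equiv a \pmod h$ divide the plane
into strips of $h$ rows. Given $X\subseteq P^*$, let $X_1,X_2,\dots$ be its nonempty parts in these
strips, from bottom to top. Concatenate their sweeps from Lemma~\ref{lem:strip} in this order.

The result is a sweep, because each row belongs to one strip and later strips are higher. No step
becomes more expensive: while $X_j$ is being traversed, the front of the concatenation contains the
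front of the sweep of $X_j$ alone. Hence $X$ has a sweep of cost at most
\begin{equation}
\label{eq:cost}
\sum_j |L^*(X_j)| .
\end{equation}
This sum counts only squares of $\rs^*$, each at most twice. A square is counted twice only if it
is anchored to a boundary line $\ell_i$ and $X$ has points in both row $i-1$ and row $i$.

\begin{theorem}
\label{thm:budget}
For translates of a single rectangle, one can find in $k(mn)^{O(1/\eps)}$ time at most $(1+\eps)k$
ranges whose deletion exposes at least $m^*$ points.
\end{theorem}

\begin{proof}
Each square is anchored to a boundary line for exactly one shift. Choose a shift for which this
happens to at most $k/h\leq\eps k$ squares of $\rs^*$, and take $X=P^*$. Then~\eqref{eq:cost} is at
most $K=\lfloor(1+\eps)k\rfloor$. Apply Lemma~\ref{lem:dp} to Longest-Sweep$(h,K)$.
\end{proof}

\begin{theorem}
\label{thm:points}
For translates of a single rectangle, one can find in $k(mn)^{O(1/\eps)}$ time at most $k$ ranges
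whose deletion exposes at least $(1-\eps)m^*$ points.
\end{theorem}

\begin{proof}
Choose a shift $a$ for which the rows $i\equiv a\pmod h$ contain at most $m^*/h\leq\eps m^*$ points
of $P^*$, and let $X$ consist of the other points of $P^*$. Then~\eqref{eq:cost} counts no square
twice, so it is at most $k$. Apply Lemma~\ref{lem:dp} to Longest-Sweep$(h,k)$.
\end{proof}

If exactly $k$ deletions are required, we delete arbitrary further ranges, which leaves all exposed
points exposed.

\section{Extensions and Applications}
\label{sec:extensions}

\subsection{Weighted Points}
Suppose that the points have nonnegative weights and we want to maximize the exposed weight.
Replace the term $1$ in~\eqref{eq:dp} by the weight of $p$, and in the proof of
Theorem~\ref{thm:points} choose the shift that discards the least weight. Section~\ref{sec:strip}
does not use the objective, so both theorems carry over.

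\subsection{Min-Union with Unit Squares}
In the min-union problem we must choose $s$ of the given unit squares so as to cover as few of the
given points as possible. Ran and Zhang~\cite{RZ} find $s/(1+\eps)$ squares that cover at most four
times the optimum. Replace each square by its center and each point by the unit square centered at
it. This standard exchange preserves incidences, and the task becomes exposing $s$ points with the
fewest deletions. Unless no deletion is needed, apply Theorem~\ref{thm:budget} for $k=1,2,\dots$
until $s$ points are exposed. This yields $s$ squares covering at most $1+\eps$ times the optimum,
in $(mn)^{O(1/\eps)}$ time. The same reduction applied to~\cite{KSS} gives the exponent
$O(1/\eps^2)$.

\section{Conclusion}
We showed that one recurrence gives both approximation guarantees of Kumar, Sintos and Suri for
translates of a rectangle, with the exponent reduced from $O(1/\eps^2)$ to $O(1/\eps)$. Our
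argument does not settle their question of whether this case can be solved exactly in polynomial
time. It also uses the common size of the squares in both geometric lemmas, and it would be
interesting to know whether paying early helps for unit disks or for squares of different sizes.

\end{document}
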